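\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\mcl}{\mathcal{L}}

\title{All-pay auctions with asymmetric private values\\ can have many equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The all-pay auction is the standard model of a contest in which effort is sunk and the highest effort wins. With independent private values, its equilibrium is known to be unique when there are two bidders or when all bidders are ex-ante identical. In this paper, we show that uniqueness fails with many asymmetric bidders. For every $n\ge5$, we construct infinitely differentiable, strictly positive densities on the common support $[0,1]$ under which the auction has a continuum of monotone pure equilibria, no two with the same payoffs. We then show that multiplicity is robust: for every $N$, there is an open set of instances with at least $N$ equilibria. The construction resembles a method for General Lotto games with private budgets, in which strategies are written in terms of one multiplier per type and matched to the primitives afterwards. It rests on a four-bidder auction in which making every bidder stronger lowers the highest bid.
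\end{abstract}

\section{Introduction}

Many competitions charge the losers as well as the winner. Firms fund research before learning who obtains the patent, interest groups lobby before a policy is chosen, and entrants to a crowdsourcing contest do the work before a submission is selected. The competitors usually differ in ways that everyone can see, and each also has private information about her own stake. To predict behavior or compare contest rules in such environments, one needs to know whether the model has a single equilibrium.

In this paper, we consider the single-prize all-pay auction with risk-neutral bidders and independent, asymmetrically distributed private values. Amann and Leininger \cite{AL} proved in 1996 that the equilibrium is unique with two bidders. Chawla and Hartline \cite{CH} proved uniqueness for any number of identically distributed bidders. In the first-price auction, uniqueness extends to any number of asymmetric bidders under mild regularity conditions \cite{Lebrun}. To our knowledge, the corresponding question for the all-pay auction has remained open. We answer it in the negative.

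Our approach resembles the analysis of General Lotto games with private budgets by Paarporn, Chandan, Alizadeh and Marden \cite{PCAM}. They attach a Lagrange multiplier to each type, write down all-pay strategies as functions of the unknown multipliers, and then determine which primitives those multipliers can match. We proceed in the same order. Here the multiplier of a type is its equilibrium payoff. We choose the multipliers first, read off the value distributions that they support, and arrange for many choices to support the same distributions.

\subsection{Contributions}

\noindent{\bf A continuum of equilibria.} For each $n\ge5$, we give smooth, strictly positive densities on $[0,1]$ for which the auction has a continuum of equilibria (Theorem \ref{thm:continuum}). All are in nondecreasing pure strategies, and none depends on tie-breaking. They differ in the highest bid, in participation, and in ex-ante payoffs.

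\vspace{2mm}
\noindent{\bf Failure of generic uniqueness.} For each $n\ge5$ and each $N$, there is an open set of density profiles with at least $N$ equilibria (Theorem \ref{thm:open}). Hence no smoothness or genericity assumption restores uniqueness, or even bounds the number of equilibria.

\vspace{2mm}
\noindent{\bf A reversal of comparative statics.} Both results derive from a four-bidder auction in which deleting every bidder's strongest types \emph{raises} the highest bid (Proposition \ref{prop:trunc}). Against these four bidders, entry by an outsider is self-fulfilling: the more of her types enter, the lower the value at which entry breaks even (Lemma \ref{lem:entry}).

\subsection{Related works}

Under complete information, Baye, Kovenock and de Vries \cite{BKV} characterized all equilibria and found a continuum of them when three or more bidders compete and certain valuations coincide. In their equilibria a bidder can stop competing below an arbitrary bid, and the members of our family also differ in where a bidder stops. Their multiplicity relies on exact ties between commonly known values. Ours arises with atomless values and survives perturbation. Dulleck, Frijters and Podczeck \cite{DFP} give an example of non-uniqueness in a different model, with budget constraints, fair insurance and several prizes.

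Under incomplete information, the two-bidder case is well understood. Beyond \cite{AL}, Siegel \cite{Siegel} constructs the equilibrium for finite type spaces with interdependent values, and Ding \cite{Ding} gives an explicit solution for arbitrary independent distributions. For more bidders, monotone equilibria exist quite generally \cite{Athey,PY}. The closest work to ours is that of Parreiras and Rubinchik \cite{PR}. They show that with three or more heterogeneous bidders, a bidder may drop out or may skip an interval of bids. Our construction uses both of these phenomena and shows that together they can produce multiple equilibria.

The link between all-pay auctions and Blotto and Lotto games through multipliers goes back to \cite{Roberson,KR}, and \cite{PCAM} extends it to private budgets. In one case of \cite{PCAM} the matching equations have an interval of solutions, although the payoffs then coincide because the game is constant-sum. Specifying an equilibrium first and recovering the values afterwards is also central to the work of Jin and Lu \cite{JL} on first-price auctions. Our proofs use only standard facts about ordinary differential equations.

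\section{Multiplicity of equilibria}

We first describe the auction and then state the two main results.

\subsection{All-pay auctions with private values}

Let $\mcf$ be the set of continuous, strictly positive probability densities on $[0,1]$, with the supremum norm. There are $n$ bidders and one prize. Bidder $i$ privately observes her value, which is drawn independently from a density $f_i\in\mcf$ with distribution function $F_i$. The bidders simultaneously submit nonnegative bids. Everyone pays her bid, and the highest bidder receives the prize. Ties may be broken by any rule.

A pure strategy maps values to bids. A profile of strategies is an \emph{equilibrium} if, for every bidder and every value $v$, the prescribed bid $b$ maximizes
\[
v\cdot\Pr(\text{win with bid } b)-b
\]
over all $b\ge0$. We denote this game by $\mathrm{APA}(f)$, where $f=(f_1,\dots,f_n)$.

\subsection{Results: non-uniqueness and its robustness}

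\begin{theorem}\label{thm:continuum}
For every $n\ge5$, there are $C^\infty$ densities $f\in\mcf^n$ and a nondegenerate interval with the following property. For each $u$ in the interval, $\mathrm{APA}(f)$ has an equilibrium in nondecreasing pure strategies in which every bidder with value $1$ bids $1-u$ and earns $u$. Bidder 5's probability of making a positive bid and her ex-ante payoff are both strictly increasing in $u$.
\end{theorem}

This continuum requires one density to be tuned exactly. The next result shows that multiplicity itself needs no tuning.

\begin{theorem}\label{thm:open}
For every $n\ge5$ and $N\ge1$, there is a nonempty open set of profiles $f\in\mcf^n$ for which $\mathrm{APA}(f)$ has at least $N$ equilibria in nondecreasing pure strategies, with pairwise different highest bids.
\end{theorem}

By the Weierstrass approximation theorem, this open set contains profiles of polynomial densities. Both theorems also apply to contests with a common prize and private marginal costs, by taking the cost to be $1/v$.

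In the construction, bidders $1,\dots,4$ form a \emph{core}, and the other $k=n-4$ bidders are \emph{outsiders} whose low types bid zero. Section \ref{sec:paths} sets up the method and states the properties of the core, and Section \ref{sec:statics} derives their consequences for entry. Appendix \ref{app:core} constructs the core, and Appendix \ref{app:thms} completes the proofs of both theorems.

\section{Equilibria in terms of multipliers}\label{sec:paths}

A type with value $v$ chooses a distribution of bids against a winning probability $G(b)$. If $U$ is the multiplier on the constraint that this distribution has mass one, optimality requires $vG(b)\le b+U$, with equality at the bids she uses. We now turn this condition into a system of differential equations.

\subsection{Profiles and paths}

We index the types of bidder $i$ by their log-quantile $y=\ln F_i(v)$, write $v_i(y)$ for the value, and set
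\[
h_i(y)=\frac{e^y}{v_i(y)},\qquad \eps_i(y)=\frac{v_i'(y)}{v_i(y)}=1-\frac{h_i'(y)}{h_i(y)} .
\]
Conversely, a \emph{profile} is a $C^1$ function $h_i$ on a half-line $(-\infty,Y_i]$ that is bounded away from $0$ and $\infty$ and has elasticity $\eps_i>0$. It is \emph{smooth} if it is $C^\infty$ and constant near $-\infty$. When $Y_i=0$, a profile describes a distribution on $[0,1/h_i(0)]$ with density $h_i/\eps_i$. In particular, a smooth profile with $Y_i=0$ and $h_i(0)=1$ gives a $C^\infty$ density in $\mcf$.

We say that two profiles are close if their logarithms are uniformly close, together with their first derivatives. Nearby densities in $\mcf$ have close profiles, because $h_i$ is the mean of $f_i$ over $[0,v_i]$ and $\eps_i=h_i/f_i(v_i)$.

A \emph{path} is a continuous curve $y(t)=(y_i(t))_i$ on a half-line $t\le\bar t$, with $\sum_iy_i(t)=t$, together with a set $A(t)$ of at least two \emph{active} bidders. The active set changes finitely often, and between changes
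\begin{equation}\label{eq:path}
y_i'=s_i,\qquad
s_i=\begin{cases}1-\beta h_i(y_i)>0,& i\in A,\\ 0,& i\notin A,\end{cases}
\qquad \beta=\frac{|A|-1}{\sum_{j\in A}h_j(y_j)} .
\end{equation}
We call $s_i$ the \emph{share} of bidder $i$. The shares sum to one. We require that everyone is active near $\bar t$, and that at least two coordinates tend to $-\infty$ as $t\to-\infty$. Along a path, define
\begin{equation}\label{eq:quant}
b(t)=\int_{-\infty}^t\beta e^{t'}\,dt',\qquad G_i=e^{t-y_i},\qquad w_i=v_i(y_i)\,G_i=\frac{e^t}{h_i(y_i)},\qquad U_i=w_i-b .
\end{equation}
Here $y_i(t)$ is the type of bidder $i$ at the bid $b(t)$, $G_i$ is her winning probability there, and $U_i$ is her multiplier. For an active bidder, \eqref{eq:path} gives
\begin{equation}\label{eq:foc}
v_iG_i'=b',\qquad U_i'=\eps_is_iw_i .
\end{equation}

A \emph{gap} of bidder $i$ is a maximal interval $(\tau^-,\tau^+)$ on which she is inactive. We allow $\tau^-=-\infty$, in which case $U_i(\tau^-)$ denotes the limit $0$. A path is \emph{consistent} if on every gap of every bidder
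\begin{equation}\label{eq:cons}
U_i(t)\le U_i(\tau^+)=U_i(\tau^-).
\end{equation}
Two operations preserve consistent paths. Translating the argument of each $h_i$ by its own constant shifts $t$ and rescales $b$ and all $w_i$ by a common factor. Multiplying all $h_i$ by one constant divides $b$ and all $w_i$ by that constant.

\begin{lemma}\label{lem:verify}
Suppose the profiles are defined on $(-\infty,0]$ and a consistent path ends at $y=0$. Let bidder $i$ with value $v$ bid $b(T_i(v))$, where $T_i(v)=\inf\{t:v_i(y_i(t))\ge v\}$ and $b(-\infty)=0$. These nondecreasing strategies form an equilibrium under every tie-breaking rule.
\end{lemma}

\begin{proof}
Bidder $j$ bids at most $b(t)$ with probability $e^{y_j(t)}$. So there are no atoms above zero, and bidder $i$ wins with probability $G_i(t)$ by bidding $b(t)$. Her payoff is then $\pi(t)=vG_i(t)-b(t)$. Some rival has no atom at zero, so a zero bid earns $0=\pi(-\infty)$. Bids above $b(0)$ are worse than $b(0)$.

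Put $D(t)=U_i(\tau^+)-U_i(t)$ on each gap of $i$, and $D=0$ elsewhere. By \eqref{eq:cons}, $D$ is continuous, nonnegative, and vanishes at $-\infty$. By \eqref{eq:foc}, $D'=b'-v_iG_i'$ at all but finitely many points. Therefore
\[
(\pi+D)'=\big(v-v_i(y_i)\big)G_i' .
\]
Since $G_i'\ge0$, the function $\pi+D$ is maximal at $T_i(v)$. This time does not lie inside a gap, so $D$ vanishes there. Hence $\pi(t)\le\pi(t)+D(t)\le\pi(T_i(v))$ for all $t$.
\end{proof}

\subsection{The four-bidder core}

The main technical result is stated below. We write $\one$ for the all-ones vector.

\begin{proposition}\label{prop:core}
Fix $n\ge5$. There are smooth profiles $h_1,\dots,h_4$ and a point $y^*\in\R^4$ such that every $y$ near $y^*$ is the endpoint of a consistent four-bidder path, called its \emph{core path}. Let $\Phi(y)$ be the terminal bid of this path, and let $\Psi(y)=\Phi(y)e^{-\sum_iy_i}$. The following statements hold.
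\begin{enumerate}[label=(\alph*)]
\item $\Phi$ is $C^\infty$. If a point lies on a core path near its end, then the core path of that point is the initial segment of this path.
\item Along the core path of $y$, we have $b(t)e^{-t}\ge\Psi(y)$.
\item Any two of the numbers $h_1(y_1^*),\dots,h_4(y_4^*),1/\Psi(y^*)$ have ratio less than $1+1/n$.
\item $\nabla\Phi(y^*)\cdot\one<3\,\Phi(y^*)$.
\item Core paths satisfying (b) also exist for all profiles close to $h_1,\dots,h_4$. The terminal bid is jointly continuous in the endpoint and the profiles.
\end{enumerate}
\end{proposition}

The essential property is (d). To obtain it, we give bidder 4 one gap and raise bidder 1's multiplier at the top of the path. Informally, bidder 4 restores her indifference by moving types from above her gap to below it. The size of this move is set at the bottom of the gap, where winning probabilities are small, and so it overshoots higher up. Bidder 3's value changes at a bid where the overshoot prevails, and her multiplier falls. The rest of the core is designed so that her multiplier determines the overall level of bids. Appendix \ref{app:core} makes this precise.

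\section{Comparative statics}\label{sec:statics}

In this section, we draw two consequences of Proposition \ref{prop:core}(d). The first concerns the core alone.

\begin{proposition}\label{prop:trunc}
There are four value distributions with smooth positive densities on intervals $[0,\bar v_i]$ that have the following property. Condition every bidder's value on lying below its $(1-\gamma)$-quantile. For small $\gamma\ge0$, the resulting auctions have equilibria whose highest bid is continuous and strictly increasing in $\gamma$.
\end{proposition}

\begin{proof}
Let $\lambda=\ln(1-\gamma)$. Translate the core path of $y^*+\lambda\one$ so that it ends at $0$, and multiply all values by $e^\lambda$. The type with original index $y\le y_i^*+\lambda$ now has value $e^{-y_i^*}v_i(y)$, which does not depend on $\lambda$. So the distributions are the stated truncations of those at $\lambda=0$. By Lemma \ref{lem:verify}, there is an equilibrium with highest bid $e^{-\sum_iy_i^*}e^{-3\lambda}\Phi(y^*+\lambda\one)$. By (d), this is strictly decreasing in $\lambda$ near $0$.
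\end{proof}

We now add $k=n-4$ identical outsiders. Suppose that their types below the log-quantile $z$ bid zero, and that their lowest positive bid is placed where the core has reached $y$. That bid equals $e^{kz}\Phi(y)$ and wins with probability $e^{(k-1)z+\sum_iy_i}$. The value at which it breaks even is therefore $e^z\Psi(y)$.

We look for an outsider profile $h_o$ under which the marginal type breaks even at \emph{every} cutoff in an interval. This requires $h_o=1/\Psi(y)$ along the path on which all $n$ bidders are active, namely
\begin{equation}\label{eq:window}
y_i'=1-\beta h_i(y_i)\quad(i\le4),\qquad z'=1-\beta h_o,\qquad \beta=\frac{n-1}{\sum_{i\le4}h_i(y_i)+kh_o}.
\end{equation}
Such a profile is legitimate only if the resulting value increases with the quantile.

\begin{lemma}\label{lem:entry}
Solve \eqref{eq:window} with $h_o=1/\Psi(y)$ through the point $(y,z)=(y^*,0)$. Near this point all shares are positive, and the break-even value $e^z\Psi(y)$ has a positive derivative.
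\end{lemma}

\begin{proof}
Suppose that any two of the numbers $h_j$ have ratio less than $1+1/n$. Then for any active set of size $m\le n$,
\begin{equation}\label{eq:ratio}
\beta h_j<\frac{m-1}{m}\Big(1+\frac1n\Big)<1 .
\end{equation}
So the shares are positive by (c).

Let $\beta_0=3/\sum_{i\le4}h_i$ and $s_i^0=1-\beta_0h_i$ describe the core alone, and put $r=\beta/\beta_0$. Then $y'=rs^0+(1-r)\one$. Summing coordinates gives $1-kz'=4-3r$, so $r>1$. By (a), $\nabla\Phi\cdot s^0=\beta_0e^{\sum_iy_i}$, and hence $\nabla\ln\Psi\cdot s^0=\beta_0h_o-1$. Therefore
\begin{align*}
\frac{d}{dt}\ln\big(e^z\Psi(y)\big)&=1-\beta h_o+r(\beta_0h_o-1)+(1-r)(\nabla\ln\Phi\cdot\one-4)\\
&=(r-1)(3-\nabla\ln\Phi\cdot\one),
\end{align*}
which is positive by (d).
\end{proof}

\section{Conclusion}

This paper shows that the single-prize all-pay auction with independent private values need not have a unique equilibrium, or unique equilibrium payoffs, once there are five asymmetric bidders. The failure occurs with smooth positive densities on a common support, and on open sets of such instances.

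The construction uses five distinct roles, and we make no claim about three or four bidders. Our densities are also sharply peaked, and the equilibria we exhibit lie close to one another. It would be useful to know which shape restrictions guarantee uniqueness for all $n$, and how far apart two equilibria can be.

\appendix

\section{Construction of the core}\label{app:core}

This appendix proves Proposition \ref{prop:core}. We first describe how to generate profiles from a choice of multipliers, and introduce a linear problem that governs their sensitivity (Section \ref{sec:design}). We solve this problem explicitly for a limiting design, in which values are piecewise constant (Section \ref{sec:limit}). We then smooth the design (Section \ref{sec:smooth}) and show that the linear problem computes the derivative of $\Phi$ (Section \ref{sec:deriv}).

\subsection{Designs and the response problem}\label{sec:design}

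Fix $\delta\in(0,1)$. A \emph{design} consists of bounded, piecewise continuous controls $\sigma,\alpha_1,\dots,\alpha_4\ge0$ on an interval $[0,\Theta]$. The control $\sigma$ raises the bid, and $\alpha_i$ raises the multiplier of bidder $i$. Dots denote derivatives in $\theta\in[0,\Theta]$. Starting from $w_i=\delta$, $b=3\delta/4$, $t=\ln\delta$ and $y_i=t/4$, we solve
\begin{equation}\label{eq:design}
\dot t=\sigma,\qquad \dot b=\frac\sigma R,\qquad \dot y_i=s_i\sigma,\qquad \frac{\dot w_i}{w_i}=(1-s_i)\sigma+s_i\alpha_i .
\end{equation}
Here $a_i=1/w_i$ and $R=\sum_{i\in A}a_i/(|A|-1)$. The shares are $s_i=1-a_i/R$ for $i\in A$ and $s_i=0$ otherwise. Put
\[
U_i=w_i-b,\qquad \Lambda=a_1+a_2+a_3-2a_4 .
\]
The active set is $\{1,2,3\}$ on the gap $(\theta^-,\theta^+)$ and $\{1,2,3,4\}$ elsewhere. The point $\theta^-$ is the first zero of $\Lambda$, and $\theta^+=\inf\{\theta>\theta^-:U_4(\theta)>U_4(\theta^-)\}$. Direct calculation gives
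\begin{equation}\label{eq:Lambda}
s_4=\frac{\Lambda}{3R}\quad\text{outside the gap},\qquad \dot U_4=\frac{\sigma\Lambda}{2a_4R}\quad\text{in the gap}.
\end{equation}

Suppose that all controls and all active shares are positive. Then we can define $h_i$ by $h_i(y_i)=e^ta_i$, and by $h_i=1$ below $(\ln\delta)/4$. Its elasticity is $\alpha_i/\sigma$. Since $\beta e^t=1/R$, the system \eqref{eq:design} is \eqref{eq:path}--\eqref{eq:quant} in a different parametrization. For $t\le\ln\delta$ the path continues as $y_i=t/4$ and $b=\frac34e^t$. We call this part the \emph{tail}.

The \emph{response problem} of a design takes an input $p\in\R^4$. Its unknowns are a constant $c$, a continuous function $\omega:[0,\Theta]\to\R^4$ with $\omega(\Theta)=p$, and auxiliary functions $\chi,\xi_1,\dots,\xi_4$. They must satisfy
\begin{equation}\label{eq:resp}
\dot\omega_i=-\alpha_iw_i\xi_i,\qquad \sum_{i=1}^4\xi_i=0,\qquad \xi_i=a_i(\chi-\omega_i)\ \ (i\in A),\qquad \xi_4=c\ \text{ in the gap},
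\end{equation}
and the matching condition
\begin{equation}\label{eq:match}
c=a_4(\chi-\omega_4)\qquad\text{at }\theta^- .
\end{equation}
Condition \eqref{eq:match} holds for one of the one-sided limits of $\chi$ exactly when it holds for the other.

For fixed $c$, \eqref{eq:resp} is a linear initial value problem, solved downward from $\Theta$. So \eqref{eq:match} is a scalar linear equation for $c$. We call the problem \emph{well posed} if the coefficient of $c$ is nonzero. In that case the \emph{output} $\mcl(p)=\chi(0)$ is linear in $p$. The input $\one$ is solved by $\omega=\one$, $\chi=1$ and $c=0$, so $\mcl(\one)=1$.

\subsection{A limiting design}\label{sec:limit}

The limiting design has parameters $\delta$, $M$ and $L$, and consists of eight legs. On each leg the listed controls equal $1$ and the others equal $0$. The leg lasts until $w$ reaches the listed point. We write $x=b-3\delta/4$.

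\begin{center}
\begin{tabular}{c|c|c|c}
Leg & Controls & $(w_1,w_2,w_3,w_4)$ at the end & $x$ at the end\\ \hline
1 & $\alpha_3$ & $(\delta,\delta,3,\delta)$ & $0$\\
2 & $\alpha_1,\alpha_2,\alpha_4$ & $(2,2,3,2)$ & $0$\\
3 & $\alpha_1$ & $(3,2,3,2)$ & $0$\\
4 & $\alpha_2$ & $(3,12,3,2)$ & $0$\\
5 & $\sigma$ & $(12,21,12,\sqrt{112})$ & $9$\\
6 & $\alpha_3$ & $(12,21,21,\sqrt{112})$ & $9$\\
7 & $\sigma$ & $(3+L,\,12+L,\,12+L,\,2+L)$ & $L$\\
8 & $\alpha_1$ & $(3+L+M,\,12+L,\,12+L,\,2+L)$ & $L$
\end{tabular}
\end{center}

\begin{lemma}\label{lem:limit}
If $L$ is large given $M$, the design passes through the listed points, and $s_1,s_2,s_3>0$ throughout. Moreover:
\begin{enumerate}[label=(\roman*)]
\item $\theta^-$ is the point of leg 4 with $w_2=3$, and $\theta^+$ is the point of leg 7 with $x=18$.
\item $\Lambda>0$ on $[0,\theta^-)\cup[\theta^+,\Theta]$, $\dot\Lambda(\theta^-)<0$, and $\Lambda<0$ on the rest of leg 4.
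\item $U_4<U_4(\theta^-)$ whenever $0<x<18$.
\end{enumerate}
\end{lemma}

\begin{proof}
When $\sigma=0$, only the $w_i$ with $\alpha_i=1$ move, and they increase as long as their shares are positive. On legs 1 to 4, $\Lambda$ equals
\[
\frac1{w_3},\qquad \frac13,\qquad \frac1{w_1}-\frac16,\qquad \frac1{w_2}-\frac13,
\]
respectively. So its first zero is at $w_2=3$, and this zero is simple. Up to that point $a_4$ is the largest of the $a_i$ and $R>a_4$, so all four shares are positive.

On legs 5 and 7, $\dot w_i=\dot b$ for active bidders. In the gap, $\dot w_4/w_4=R\dot b=\frac12\sum_{i\le3}\dot w_i/w_i$, and $U_4-U_4(\theta^-)=w_4-(2+x)$. On leg 5 we obtain $w_4^2=(3+x)^2(12+x)/27$, so
\[
w_4^2-(2+x)^2=\frac{x(x^2-9x-27)}{27}<0\qquad(0<x\le9).
\]
On leg 7, while the gap lasts, $w_4^2=4(3+x)(12+x)^2/189$, so
\[
w_4^2-(2+x)^2=\frac{(x-18)(4x^2-9x-54)}{189}.
\]
The quadratic factor is positive for $x\ge9$. Hence the gap ends at $x=18$, where $w=(21,30,30,20)$.

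In the gap, a share is positive exactly when the corresponding $a_i$ is less than the sum of the other two active ones. On legs 4 and 5 this holds because $a_1=a_3\ge a_2$. On legs 6 and 7 it holds because $a_1$ is the largest and $w_2,w_3\le12+x<2w_1$.

After the gap, $a_4$ is again the largest. On leg 7,
\[
\Lambda w_4=\frac{2+x}{3+x}+\frac{2(2+x)}{12+x}-2\ge\frac{20}{21}+\frac43-2>0 .
\]
On leg 8, $\Lambda w_4\to1$ as $L\to\infty$. So all shares are positive after the gap.
\end{proof}

The next lemma contains the sign reversal on which the paper rests.

\begin{lemma}\label{lem:sign}
One can choose $\delta$ and $M$ so that, for all large $L$, the response problem of the limiting design is well posed and $\mcl(U(\Theta))<0$.
\end{lemma}

\begin{proof}
We first omit leg 8, and denote the output of the shortened design by $\mcl_0$. It does not depend on $L$ or $M$, because $\omega$ is constant on legs 5 and 7. Take the input $(p_1,0,0,0)$.

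\vspace{1mm}
\noindent\underline{\textbf{An invariant}}: Consider a part of the gap where only $\alpha_j$ is nonzero, and let $\{j,l,m\}=\{1,2,3\}$. We claim that
\begin{equation}\label{eq:inv}
\frac{a_l\omega_l+a_m\omega_m-a_j\omega_j-c}{a_l+a_m-a_j}
\end{equation}
is constant there. Indeed, $2R\chi=\sum_{i\le3}a_i\omega_i-c$, so the numerator is $2(R\chi-a_j\omega_j)$. The denominator is $2Rs_j$. We have $\dot a_j=-a_js_j$ and $\dot\omega_j=\omega_j-\chi$. The derivatives of the numerator and denominator are therefore $a_j(\chi-a_j\omega_j/R)$ and $a_js_j$. Each equals $a_j/(2R)$ times the quantity itself, which proves the claim.

\vspace{1mm}
\noindent\underline{\textbf{Leg 6}}: Going down, $(a_1,a_2,a_3)$ moves from $(\frac1{12},\frac1{21},\frac1{21})$ to $(\frac1{12},\frac1{21},\frac1{12})$, and $\omega_3$ moves from $0$ to some value $q$. By \eqref{eq:inv},
\begin{equation}\label{eq:leg6}
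12\Big(\frac{p_1}{12}-c\Big)=21\Big(\frac{p_1-q}{12}-c\Big),\qquad\text{that is,}\qquad 7q=3(p_1-12c).
\end{equation}

\noindent\underline{\textbf{Leg 4}}: Going down to $\theta^-$, $(a_1,a_2,a_3)$ moves from $(\frac13,\frac1{12},\frac13)$ to $(\frac13,\frac13,\frac13)$, and $\omega_2$ starts from $0$. Put $Z=(p_1+q)/3$. By \eqref{eq:inv}, at $\theta^-$ we have
\[
\frac{12}7(Z-c)=3\Big(Z-\frac{\omega_2}3-c\Big),\qquad\text{so}\qquad \frac{\omega_2}3=\frac37(Z-c).
\]
At this point $2R=1$, $a_4=\frac12$ and $\omega_4=0$. Hence $\chi=Z+\omega_2/3-c=\frac{10}7(Z-c)$, and \eqref{eq:match} reads $c=\frac57(Z-c)$. This is $36c=5(p_1+q)$. Together with \eqref{eq:leg6}, it has the unique solution
\[
c=\frac{25}{216}\,p_1,\qquad q=-\frac16\,p_1 .
\]
The case $p_1=0$ shows that the problem is well posed. From now on let $p_1=1$.

\vspace{1mm}
\noindent\underline{\textbf{Legs 2 and 1}}: Below $\theta^-$, $\chi$ is a weighted mean of the $\omega_i$, and $\dot\omega_i=\alpha_i(\omega_i-\chi)$. Going down, each $\omega_i$ moves toward $\chi$, so the interval spanned by the $\omega_i$ can only shrink. Also, $\omega_3=-\frac16$ on legs 2 to 5, and the value of $\omega$ at the top of leg 2 does not depend on $\delta$.

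On leg 2, bidders $1,2,4$ have a common $w$ and a common share $s$. Let $\bar\omega$ be the mean of $\omega_1,\omega_2,\omega_4$. Then $\dot w/w=s$ and $\chi=(1-s)\bar\omega+s\omega_3$. It follows that $(\bar\omega-\omega_3)/w$ is constant, and so is $(\omega_i-\bar\omega)e^{-\theta}$ for $i=1,2,4$. Since $s\le1$, the leg has length at least $\ln(2/\delta)$. At its lower end every $\omega_i$ therefore equals $-\frac16+O(\delta)$, and the same holds for the output. We fix $\delta$ so small that
\[
\mu:=\mcl_0(1,0,0,0)<0 .
\]

\noindent\underline{\textbf{Leg 8}}: We have $U(\Theta)=U^0+(M,0,0,0)$, where $U^0=(3,12,12,2)-\frac{3\delta}4\one$. Fix $M$ so large that $\mcl_0(U^0)+M\mu<0$. As $L\to\infty$, the share $s_1$ tends to $\frac14$ on leg 8, so the leg has length $O(M/L)$. Its transfer matrix for $\omega$ tends to the identity and does not involve $c$. Hence the full problem is well posed, and $\mcl(U(\Theta))\to\mcl_0(U^0)+M\mu<0$.
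\end{proof}

We impose two further conditions on $L$. First, $b/w_i\to1$ at $\Theta$ as $L\to\infty$. So for large $L$,
\begin{equation}\label{eq:close}
\text{any two of }1,\ b/w_1,\dots,b/w_4\text{ have ratio less than }1+1/n\text{ at }\Theta.
\end{equation}
Second, by \eqref{eq:design},
\begin{equation}\label{eq:psi}
\frac{d}{d\theta}\ln(be^{-t})=\frac{\dot b}{b}\,(1-bR).
\end{equation}
There is an $x_*>18$, independent of $L$, such that $bR=\frac13\sum_ib/w_i>\frac76$ on legs 7 and 8 whenever $x\ge x_*$. Thus the terminal value of $be^{-t}$ tends to $0$ as $L\to\infty$. We fix $L>x_*$ so large that this terminal value is strictly below the minimum of $be^{-t}$ over the part $x\le x_*$. That minimum includes the value $\frac34$ on the tail.

\subsection{Smoothing}\label{sec:smooth}

For small $\eta>0$, replace $\sigma$ by $\sigma+\eta$ and $\alpha_i$ by $\alpha_i+\eta(\sigma+\eta)$. Then modify the controls within distance $\eta$ of the ends of the legs, so that they become $C^\infty$ while staying positive and uniformly bounded. We do this in such a way that all five controls are equal near $\theta=0$, and the new controls satisfy $\alpha_4=\eta\sigma$ on legs 4 to 8.

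\begin{lemma}\label{lem:smooth}
For small $\eta$, the smoothed design generates smooth profiles and a consistent path with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The shares $s_1,s_2,s_3$ are positive. Also, $\Lambda>0$ on $[0,\theta^-)\cup[\theta^+,\Theta]$, $\dot\Lambda(\theta^-)<0$, and $U_4<U_4(\theta^-)=U_4(\theta^+)$ in the gap.
\item The response problem is well posed, $\mcl(U(\Theta))<0$, and \eqref{eq:close} holds.
\item The function $be^{-t}$ has a negative derivative at $\Theta$, and is strictly larger at every earlier point, including the tail.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\eta\to0$, the controls converge boundedly in $L^1$. They converge uniformly near the two switching points, which are interior to legs 4 and 7. For each active set, \eqref{eq:design} is linear in the controls with smooth coefficients. By Gronwall's inequality, its solutions converge uniformly.

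The zero of $\Lambda$ at $\theta^-$ is transversal, so it persists and converges. Moreover, $\Lambda<0$ from there up to a fixed point inside leg 5. By \eqref{eq:Lambda}, $U_4$ strictly decreases on that stretch. By Lemma \ref{lem:limit}(iii), it then stays below $U_4(\theta^-)$ until it is near the limiting $\theta^+$. There it crosses this level transversally, because $\Lambda$ and $\sigma$ are bounded below by positive constants. So $\theta^+$ converges as well, and (i) follows.

The coefficients of \eqref{eq:resp} converge boundedly in $L^1$. Hence the equation for $c$ and the output converge, which gives (ii). Part (iii) follows from \eqref{eq:psi} and the choice of $L$.

It remains to check that the profiles are smooth. Away from $\theta^\pm$, the coordinate $y_i$ of an active bidder is a smooth function of $\theta$ with positive derivative, and $\eps_i=\alpha_i/\sigma$ is smooth. Near $\theta^\pm$ each $\eps_i$ is constant, and $\eps_4$ has the same value $\eta$ at both ends of the gap. Near $\theta=0$ we have $\eps_i=1$, which matches the tail. So $\eps_i$ is a $C^\infty$ function of $y_i$.
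\end{proof}

We fix such an $\eta$, put $y^*=y(\Theta)$, and extend each profile smoothly a little beyond $y_i^*$. We call the resulting path the \emph{base path} and denote its gap by $(\tau_*^-,\tau_*^+)$.

\subsection{Proof of Proposition \ref{prop:core}}\label{sec:deriv}

\noindent\underline{\textbf{Nearby paths}}: Take $y$ near $y^*$, $\tau^+$ near $\tau_*^+$, and profiles close to $h_1,\dots,h_4$. Solve \eqref{eq:path} downward from $y$. All four bidders are active down to $\tau^+$. Then bidders $1,2,3$ are active down to the time $\tau^-$ near $\tau_*^-$ at which $\Lambda$ vanishes. Below $\tau^-$, all four are active again.

The time $\tau^-$ is well defined by transversality. At $\tau^-$ we have $s_4=0$, so the two vector fields and the two values of $\beta$ agree there. Hence $\Lambda$ crosses zero transversally on both sides. For $t\le\ln\delta-1$ all $h_i$ are close to $1$, so the shares are close to $\frac14$ and $\beta$ is close to $\frac34$. Together with Lemma \ref{lem:smooth}(i), this shows that we obtain a path.

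The path and its bids depend continuously on the data. The residual
\[
\Gamma=U_4(\tau^+)-U_4(\tau^-)
\]
is $C^1$ in $\tau^+$, with a jointly continuous derivative. For the unperturbed profiles, $b=\frac34e^t$ on the tail of every nearby path. In that case $\Gamma$ and the terminal bid are $C^\infty$ in $(y,\tau^+)$.

\vspace{1mm}
\noindent\underline{\textbf{Linearization}}: Keep the profiles unperturbed, and consider a smooth family $(y(\lambda),\tau^+(\lambda))$ that passes through the base path at $\lambda=0$. At fixed $t$ and at $\lambda=0$, define
\[
\xi_i=\partial_\lambda y_i,\qquad \chi=-\partial_\lambda b,\qquad \omega_i=v_i\,\partial_\lambda G_i-\partial_\lambda b=\chi-w_i\xi_i\quad(i\in A).
\]
Then $\sum_i\xi_i=0$, and $\xi_4$ equals a constant $c$ in the gap. Also $\chi=0$ at $t=\ln\delta$. Differentiating the first equation of \eqref{eq:foc} in $\lambda$ gives, for active $i$,
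\[
\partial_t\omega_i=\partial_tv_i\,\partial_\lambda G_i-\partial_\lambda v_i\,\partial_tG_i=-\eps_is_iw_i\xi_i-\eps_i(1-s_i)w_i\xi_i=-\eps_iw_i\xi_i .
\]
Since $\eps_i\,dt=\alpha_i\,d\theta$, this is the differential equation in \eqref{eq:resp}.

Because $v_i\partial_tG_i=\partial_tb$, we may also compute $\omega_i$ at a moving time $T(\lambda)$ on the active side:
\begin{equation}\label{eq:moving}
\omega_i=v_i\,\frac{d}{d\lambda}G_i(T(\lambda))-\frac d{d\lambda}b(T(\lambda)).
\end{equation}
The functions $G_i$ and $b$ are continuous across the switching times, so $\omega_1,\omega_2,\omega_3$ are continuous. At $\tau^-$ the velocities of $y$ and $b$ are continuous too. Hence $\xi$ and $\chi$ are continuous there, and \eqref{eq:match} holds with $\omega_4$ taken from below.

Finally, $\Gamma=v_4\,[G_4(\tau^+)-G_4(\tau^-)]-[b(\tau^+)-b(\tau^-)]$, and $dv_4/d\lambda=\eta cv_4$. By \eqref{eq:moving},
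\[
\frac{d\Gamma}{d\lambda}=\omega_4(\tau^+)+\eta c\,[w_4(\tau^+)-w_4(\tau^-)]-\omega_4(\tau^-),
\]
where $\omega_4$ is evaluated outside the gap. In the gap $w_4'=w_4$. So $d\Gamma/d\lambda=0$ exactly when $\omega_4$ extends continuously across the gap as a solution of $\omega_4'=-\eta w_4c$. We conclude that \emph{whenever $d\Gamma/d\lambda=0$, the variation solves the response problem and has output $0$.}

\vspace{1mm}
\noindent\underline{\textbf{Closing the gap}}: Consider the family with $y=y^*$ and $\tau^+=\tau_*^++\lambda$. Above the gap $\xi=0$, so the input is a multiple of $\one$. In the gap, $c$ equals the share of bidder 4 just above $\tau_*^+$, which is positive. If $d\Gamma/d\lambda$ were zero, we would have a solution with $c\neq0$ for an input that is a multiple of $\one$. This contradicts well-posedness.

The implicit function theorem now gives a locally unique $\tau^+$ with $\Gamma=0$. It is continuous in the endpoint and the profiles, and is $C^\infty$ in $y$ for the unperturbed profiles. We take the resulting path as the core path.

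This path is consistent. By \eqref{eq:Lambda}, $U_4$ decreases just after $\tau^-$ and increases just before $\tau^+$, on intervals whose lengths are bounded below. In between, $U_4<U_4(\tau^-)$ by continuity from the base path.

Local uniqueness gives the second statement in (a). The strict inequalities of Lemma \ref{lem:smooth}(iii) persist, including on the tail, where $be^{-t}$ is uniformly close to $\frac34$. This gives (b) and (e). Part (c) is \eqref{eq:close}, because $h_i\Psi=b/w_i$ at the endpoint.

\vspace{1mm}
\noindent\underline{\textbf{The derivative of $\Phi$}}: Consider the core paths of $y^*+\lambda\one$. At the endpoint, $G_i=\exp(\sum_{j\ne i}y_j)$, so $dG_i/d\lambda=3G_i$. By \eqref{eq:moving}, the input is
\[
3w(\Theta)-(\nabla\Phi\cdot\one)\one=3U(\Theta)+(3\Phi-\nabla\Phi\cdot\one)\one .
\]
The output is $0$, and $\mcl(\one)=1$. Therefore
\[
\nabla\Phi(y^*)\cdot\one-3\Phi(y^*)=3\,\mcl(U(\Theta))<0,
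\]
which is (d). \qed

\section{Proofs of the main theorems}\label{app:thms}

We first turn the local solution of Lemma \ref{lem:entry} into densities on $[0,1]$. The two theorems then correspond to two choices of a function $g$.

\subsection{The densities}\label{sec:dens}

Let $I$ be a compact interval with the time $\sum_iy_i^*$ in its interior. Choose it so short that the following hold on $I$ along the solution in Lemma \ref{lem:entry}:
\begin{itemize}
\item $y(t)$ lies in the neighborhood given by Proposition \ref{prop:core};
\item any two of $h_1,\dots,h_4,h_o,1/\Psi$ have ratio less than $1+1/n$;
\item $e^z/h_o$ has a positive derivative.
\end{itemize}
Let $g$ be a $C^\infty$ function on $I$, and solve \eqref{eq:window} again with
\begin{equation}\label{eq:g}
h_o=\frac{1+g(t)}{\Psi(y)} .
\end{equation}
If $g$ is small in the $C^1$ norm, the three properties persist. Since $z'>0$, we may regard $h_o$ as a smooth function of $z$. Its elasticity is positive by the third property. Extend it to the left as a smooth profile in any way.

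Next we extend all five profiles to the right, so that they reach a common value. Let $\mathcal C\subset\R^5$ be the set of vectors whose coordinates differ by less than $\ln(1+1/n)$. It is open and convex, and it contains the diagonal. For $\ell\in\mathcal C$, let $s_i(\ell)$ be the shares in \eqref{eq:window} when $(h_1,\dots,h_4,h_o)=e^{\ell}$. They are positive by \eqref{eq:ratio}, and they do not change when a multiple of $\one$ is added to $\ell$.

On $I$, our solution traces a curve $\ell(t)=\ln(h_1,\dots,h_4,h_o)$ in $\mathcal C$. Positive elasticity means that $\ell_i'<s_i(\ell)$. Continue this curve smoothly within $\mathcal C$ until it reaches the diagonal. Then subtract $\psi(t)\one$, where $\psi$ is smooth, vanishes on $I$, and satisfies $\psi'>\max_i(\ell_i'-s_i(\ell))$. Such a $\psi$ exists because the maximum is negative on $I$ and slightly beyond it. The new curve satisfies $\ell_i'<s_i(\ell)$ throughout.

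Integrate the shares along this curve to obtain $y$ and $z$, and define the five profiles there by $e^{\ell_i}$. They are smooth and have equal values at the endpoint. We have changed $h_1,\dots,h_4$ only above $y(\max I)$, which does not affect the core paths of the points $y(\tau)$ with $\tau\in I$.

Finally, translate and rescale so that the endpoint is $0$ and all profiles equal $1$ there. We keep the same notation for the normalized objects. Giving each outsider the profile $h_o$, we obtain $C^\infty$ densities $f^g\in\mcf^n$.

For each $\tau\in I$, define an $n$-bidder path $P_\tau$ as follows. On $[\tau,0]$ everyone is active and follows the curve just constructed. Below $\tau$ the outsiders are inactive, and bidders $1,\dots,4$ follow the core path of $y(\tau)$. The inactive outsiders only shift time by $kz(\tau)$, and multiply the core's $b$ and $w_i$ by $e^{kz(\tau)}$. So bidder 4's gap satisfies \eqref{eq:cons}, and by Proposition \ref{prop:core}(b),
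\begin{equation}\label{eq:min}
b(t)e^{-t}\ge b(\tau)e^{-\tau}=\Psi(y(\tau))\qquad(t\le\tau).
\end{equation}
We also define
\[
u(\tau)=\int_\tau^0\eps_5s_5w_5\,dt .
\]
The integrand is positive and does not depend on $\tau$, so $u$ is continuous and strictly decreasing. By \eqref{eq:foc}, $U_5(0)-U_5(\tau)=u(\tau)$ on $P_\tau$.

\subsection{Proof of Theorem \ref{thm:continuum}}

Take $g=0$. On $P_\tau$, an outsider's multiplier for $t\le\tau$ is
\[
U_5(t)=e^t\Big(\frac1{h_o(z(\tau))}-b(t)e^{-t}\Big)=e^t\big(\Psi(y(\tau))-b(t)e^{-t}\big).
\]
By \eqref{eq:min}, it is nonpositive and vanishes at $\tau$. So $P_\tau$ is consistent for every $\tau\in I$, and Lemma \ref{lem:verify} yields an equilibrium of $\mathrm{APA}(f^0)$.

In this equilibrium, every bidder with value $1$ bids $b(0)$ and earns $1-b(0)=U_5(0)=u(\tau)$. Bidder 5 makes a positive bid with probability $1-e^{z(\tau)}$. Her type $z(t)$ earns $u(\tau)-u(t)$ if $t\ge\tau$, and her lower types earn zero. Thus her participation and her ex-ante payoff strictly decrease in $\tau$, and so strictly increase in $u$. \qed

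\subsection{Proof of Theorem \ref{thm:open}}

Choose $\tau_0<\dots<\tau_N$ in the interior of $I$, and a small $g$ whose values at these points are nonzero and alternate in sign. Let $f\in\mcf^n$ be close to $f^g$. The outsiders need not share a density under $f$.

For each $u\in[u(\tau_N),u(\tau_0)]$, we build a path for $f$. Start from $y=0$ with everyone active, solve \eqref{eq:path} downward, and track
\[
\tilde b(t)=1-u-\int_t^0\beta e^{t'}dt',\qquad \tilde U_j=w_j-\tilde b .
\]
Initially $\tilde U_j=u$. Remove outsider $j$ from the active set at the time $t_j$ at which $\tilde U_j$ reaches zero. After the last removal, follow the core path of the point reached, which exists by Proposition \ref{prop:core}(e). This core path uses the profiles only below its endpoint, where they are close to the original core profiles. For $f=f^g$ and $u=u(\tau)$, all outsiders are removed at $\tau$ and we recover $P_\tau$.

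Near the removal times, all shares are positive by \eqref{eq:ratio}, whichever outsiders remain. So for each remaining outsider, $\tilde U_j'=\eps_js_jw_j$ is bounded below by a positive constant. Each removal is therefore a transversal crossing. When several $\tilde U_j$ are near zero together, their removals occur within a short time, during which the state barely moves. It follows that the $t_j$ and the starting point of the core path are continuous in $(f,u)$. As $f\to f^g$, they converge uniformly in $u$.

The difference $\rho(f,u)=\tilde b-b$ does not depend on $t$, and by Proposition \ref{prop:core}(e) it is continuous in $(f,u)$. At $f^g$, evaluating it at $t=\tau$ and using \eqref{eq:g} and \eqref{eq:min} gives
\[
\rho(f^g,u(\tau))=e^\tau\Big(\frac1{h_o}-\Psi\Big)=-\,e^\tau\,\Psi\,\frac{g(\tau)}{1+g(\tau)} .
\]
This alternates in sign at $\tau_0,\dots,\tau_N$. Hence, for every $f$ in some neighborhood of $f^g$, the function $\rho(f,\cdot)$ has at least $N$ distinct zeros.

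It remains to check that the path is consistent at each zero. Bidder 4's gap satisfies \eqref{eq:cons} by Proposition \ref{prop:core}(e). Since $b=\tilde b$, we have $U_j(t_j)=0$ for each outsider $j$. For $t\le t_j$, it follows that
\[
U_j(t)=e^t\big(b(t_j)e^{-t_j}-b(t)e^{-t}\big).
\]
Between the last removal and $t_j$, the quantity $be^{-t}$ is close to $\Psi$. The bound \eqref{eq:ratio}, applied with $1/\Psi$ in place of $h_j$, then gives $(be^{-t})'=\beta-be^{-t}<0$ on this stretch. Below the last removal, Proposition \ref{prop:core}(b) and (e) show that $be^{-t}$ is at least its value at that removal. Thus $U_j(t)\le0$ for all $t\le t_j$.

By Lemma \ref{lem:verify}, each zero $u$ gives an equilibrium of $\mathrm{APA}(f)$ whose highest bid is $1-u$. \qed

\end{document}
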